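# The size of conducting polymer chains: collapse of Hubbard polymers

Claude

*Autonomous unpublished manuscript*

**Abstract:** The size of a flexible chain coupled to hopping electrons is studied rigorously in the model of Otto and Vilgis, for which the stretching exponent $\nu=(d+1)/(d+2)$ had been proposed. If the hopping amplitude is scaled with the inverse chain length $1/L$, as in their work, the electrons leave the exponent of the bare chain unchanged. At a small fixed amplitude they make the chain contract. The number of occupied sites is then of order $L^{d/(d+2)}+\sqrt v\,L$, where $v$ is the excluded volume parameter. For $v\le L^{-4/(d+2)}/\log L$, which includes the ideal chain, the radius of gyration and the span have the exact exponent $\nu=1/(d+2)$. This holds in every dimension $d$ and for any on-site Coulomb interaction.

&nbsp;

The electronic structure of a straight conjugated chain has been understood in some detail since the work of Su, Schrieffer and Heeger [1]. Much less is established for a flexible chain in solution, whose shape and electronic state have to be found together. Pincus et al. [2] argued that delocalization favors straight segments. Hone and Orland [3] treated conformation dependent hopping along the backbone by functional integrals.

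Otto and Vilgis [4] proposed a model in which the chain generates the hopping amplitudes of electrons on the surrounding lattice. From a second order expansion and a Flory argument they obtained $R\propto L^{\nu}$ with $\nu=(d+1)/(d+2)$, once the hopping term dominates the excluded volume. Hone and Orland [5] criticized their treatment of Fermi statistics. In a related model they found an attraction between distant monomers and, keeping two-body terms, predicted a collapse (see also [6]). To our knowledge no size exponent has been derived rigorously for any of these models.

Rigorous results exist for simpler weights. A random walk penalized by the number of sites it visits has a free energy of order $L^{d/(d+2)}$ [7]. It is confined to a ball with radius of order $L^{1/(d+2)}$, as is its Brownian counterpart [8–12]. Free energies for more general sums of single-site terms are given in [13]. These results do not apply to the electronic free energy, which is nonlocal and couples arbitrarily many monomers.

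Here the Hubbard polymer of [4] is analyzed without truncating the interaction. We first show that the proposed exponent is incorrect in the normalization of [4], eq.(4). We then keep the hopping amplitude fixed and small, and find the volume of the chain for all small $v$, eq.(14). Finally the exact exponent $1/(d+2)$ is obtained in the regime where hopping dominates, eqs.(20) and (21).

The chain is a continuous-time random walk $X_s$, $0\le s\le L$, on $\mathbb Z^d$, $d\ge1$. It starts at the origin and jumps to each neighbor at rate one. Its generator is the lattice Laplacian $\Delta$, and its expectation is $\mathbb E$. The monomer density $\ell_x$ is the time spent at $x$. In units of $k_BT$, the hopping term of [4] is

$$
T(\ell)=-t\sum_{\langle xy\rangle}(\ell_x+\ell_y)\sum_{\sigma=1}^{q}\left(c^\dagger_{x\sigma}c_{y\sigma}+h.c.\right),\tag{1}
$$

with $t>0$ and a sum over nearest neighbor bonds. We add an on-site part $H_0=\sum_xh_x$. For spinless electrons ($q=1$, as in [4]), $h_x=-\mu\hat n_x$. For $q=2$, $h_x=U\hat n_{x\uparrow}\hat n_{x\downarrow}-\mu\hat n_x$. The real numbers $U$ and $\mu$ are arbitrary. Including the Edwards term with $v\ge0$, we put

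$$
F(\ell)=\log\frac{\mathrm{Tr}\,e^{-H_0-T(\ell)}}{\mathrm{Tr}\,e^{-H_0}},\qquad W(\ell)=F(\ell)-v\sum_x\ell_x^2,\qquad Z_L=\mathbb E\,e^{W(\ell)}.\tag{2}
$$

The traces are over the Fock space of any finite set containing the visited sites and their neighbors. The polymer measure $P_L$ has density $e^W/Z_L$ with respect to the walk.

We write $g=qt$, $|\ell|=\sum_x\ell_x$, $\psi=\sqrt\ell$ and $\mathcal E(f)=\sum_{\langle xy\rangle}(f_x-f_y)^2$. The volume $n=n(\ell)$ is the number of sites with $\ell_x>0$. Lattice distances are taken in the maximum norm, and the span $R_{\max}$ is the largest distance between two monomers. The Euclidean end-to-end distance $R$ and radius of gyration $R_g$ are at most $\sqrt d\,R_{\max}$. Positive constants $c,C$ may depend on $d,t,U,\mu$, but not on $L$ or $v$. The length $L$ is always large.

Some properties of $F$ follow at once. It is translation invariant, and it is convex because $\log\mathrm{Tr}\exp$ is convex. It vanishes together with its gradient at $\ell=0$, since $H_0$ conserves each $\hat n_x$. It is additive over densities whose supports are at distance at least 3, since the trace then factorizes.

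Let $A$ be the adjacency matrix of the lattice. The one-particle matrix $-t(\ell A+A\ell)$ has a symmetric spectrum, so the extreme eigenvalues of $T(\ell)$ are $\pm\frac g2\|\ell A+A\ell\|_1$, where $\|\cdot\|_1$ is the trace norm. For unit mass on one site they are $\pm g\sqrt{2d}$. Hence, for nonnegative densities $\ell$ and $m$,

$$
F(\ell)\ge0,\qquad |F(\ell+m)-F(\ell)|\le\|T(m)\|\le g\sqrt{2d}\,|m|.\tag{3}
$$

This already settles the normalization $t=\theta/L$, $\theta=\beta t_0$, used in [4]. By eq.(3), $0\le F\le q\theta\sqrt{2d}$ for every conformation. If $P_L^0$ denotes the measure without electrons, then

$$
e^{-q\theta\sqrt{2d}}\le\frac{dP_L}{dP^0_L}\le e^{q\theta\sqrt{2d}}\tag{4}
$$

for all $d$, $v$ and $\theta$. The same holds if the bare chain is a strictly self-avoiding walk. Thus $\langle R^2\rangle$ changes by a bounded factor only. In particular $\nu=1/2$ for the ideal chain in every dimension. Also $\nu=1/2$ for the self-avoiding chain in $d\ge5$, where Hara and Slade [14] proved that the bare $\langle R^2\rangle$ grows linearly in $L$. Both values contradict $(d+1)/(d+2)$.

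For the hopping energy to be extensive, $t$ must be kept fixed, and we do so from now on. The effective interaction is controlled by two estimates, one for low and one for high density.

For the first, divide the bonds into $2d$ classes, each consisting of disjoint bonds. By convexity, $F$ is at most the average of the $2d$ free energies obtained by keeping one class and multiplying its amplitudes by $2d$. Each of these is a sum over bonds. As a function of its amplitude, a single-bond term vanishes to first order at zero. Its second derivative is a Duhamel variance of an operator of norm $q$, and is at most $q^2$. Therefore

$$
F(\ell)\le d\,g^2\sum_{\langle xy\rangle}(\ell_x+\ell_y)^2\le4d^2g^2\sum_x\ell_x^2.\tag{5}
$$

The electronic contribution $-F$ to the energy is thus never positive. It also carries no factor of the squared volume, which is what drives the Flory argument in [4].

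For the second estimate put

$$
a=|A|_{00}=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\Big|2\sum_i\cos k_i\Big|,\qquad\varepsilon=ga .
$$

We have $\ell A+A\ell=2\psi A\psi+G$, where $G$ has entries $(\psi_x-\psi_y)^2$ on the bonds, so that $\|G\|_1\le2\mathcal E(\psi)$. Splitting $A$ into positive and negative parts gives $\|\psi A\psi\|_1\le a|\ell|$. On the other hand, $\mathrm{tr}[(\ell A+A\ell)\,\mathrm{sgn}A]=2a|\ell|$. It follows that

$$
\varepsilon|\ell|\le\|T(\ell)\|\le\varepsilon|\ell|+g\,\mathcal E(\psi).\tag{6}
$$

The traces in eq.(2) need involve only $(2d+1)n$ sites, on which $\|H_0\|\le Cn$. Keeping the lowest state in the numerator, we get

$$
F(\ell)\ge\|T(\ell)\|-Cn\ge\varepsilon|\ell|-Cn.\tag{7}
$$

To combine eqs.(5) and (6), let $M=\lfloor(a/16d^2g)^{1/2}\rfloor$, which is large for small $t$. Define $u(y)=y-M^2/y$ for $y\ge M$ and $u(y)=0$ otherwise. This function has Lipschitz constant 2. Split $\ell$ into $\ell^{hi}=u(\psi)^2$ and $\ell^{lo}=\ell-\ell^{hi}$, so that $\min(\ell_x,M^2)\le\ell^{lo}_x\le2M^2$. By eq.(5), any density $m\le2M^2$ has $F(m)\le\frac\varepsilon2|m|$. Set

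$$
S(\ell)=\sum_x\min(\ell_x,M^2),\qquad\Phi(\ell)=g\,\mathcal E(u(\psi))-\frac\varepsilon2S(\ell).\tag{8}
$$

Now let $\ell_1,\ell_2$ be two densities, and let $Y$ be the set of sites of $\mathrm{supp}\,\ell_2$ within distance 2 of $\mathrm{supp}\,\ell_1$. Remove $\ell_2^{hi}$ by eqs.(3) and (6), and remove the part of $\ell_2^{lo}$ on $Y$ by eq.(3). The rest of $\ell_2^{lo}$ contributes additively, and by at most $\frac\varepsilon2|\ell_2^{lo}|$. The result is

$$
F(\ell_1+\ell_2)\le F(\ell_1)+\varepsilon|\ell_2|+\Phi(\ell_2)+C\,\#Y.\tag{9}
$$

In particular $F(\ell)\le\varepsilon|\ell|+\Phi(\ell)$. A monomer in a dilute region gains at most half as much as one in a dense, smooth region. It has to be shown that the gradient term in $\Phi$ cannot make up for this loss.

Put $Q(\ell)=n(\ell)+\mathcal E(\psi)$. Consider $k\ge1$ independent walks with arbitrary starting sites and fixed durations adding up to at most $L$, and let $\ell$ be their total density. We claim that there is $t_*(d)>0$ such that, for $0<t\le t_*$ and some $\kappa=\kappa(d,t)\in(0,1]$,

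$$
\mathbb E\exp\big(2\Phi(\ell)+2\kappa Q(\ell)\big)\le L^{2k}.\tag{10}
$$

The proof uses the martingale of Donsker and Varadhan, averaged over its test function. Berestycki and Cerf [11] bound $\mathcal E(\psi)$ by summing this martingale over all profiles, at a cost of order $\log L$ per site. Such a loss would overwhelm the negative term in $\Phi$. It is avoided by choosing the test function while the walks run.

Run the walks one after another and build an integer valued function $f\ge M$ as follows. A starting site that has no value yet receives one uniformly from $\{M,\dots,M+\lceil\sqrt L\rceil\}$. Whenever a walk is at $x$, each neighbor $y$ without a value receives $f_y=\max(M,f_x+\zeta)$. The $\zeta$ are independent integers with a law $p$. Given $\delta>0$, we choose $p$ such that $p(0)\ge e^{-\delta/(2d+1)}$ and $p(j)\ge e^{-C_\delta-j^2/4}$ for all $j$. Every site has its value before a walk can jump to it. Hence

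$$
\mathcal N=\prod_{i=1}^k\frac{f(X^i_{\rm end})}{f(X^i_{\rm start})}\;\exp\Big(-\sum_x\ell_x\frac{(\Delta f)_x}{f_x}\Big)
$$

is the final value of a nonnegative local martingale started at one, and its mean is at most one.

We keep only the outcome in which all assigned values agree with $f^*=\max(M,\lceil\psi\rceil)$. Let $B=\{x:\psi_x>M\}$, so that $\#B\le S/M^2$. At most $(2d+1)n$ sites receive a value, each increment $\zeta$ belongs to a different bond, and $f^*$ changes across at most $2d\,\#B$ bonds. Given the walks, this outcome therefore has probability at least

$$
(\sqrt L+2)^{-k}\exp\big(-\delta n-2dC_\delta\#B-\tfrac14\mathcal E(f^*)\big).
$$

For this outcome the prefactor in $\mathcal N$ is at least $(\sqrt L+2)^{-k}$. Summation by parts turns the exponent into

$$
\sum_{\langle xy\rangle}\Big(\frac{\ell_x}{f^*_x}-\frac{\ell_y}{f^*_y}\Big)(f_x^*-f_y^*).
$$

If $j=f^*_x-f^*_y>0$, then $x\in B$, $\ell_x/f^*_x\ge f_x^*-2$ and $\ell_y/f^*_y\le f^*_y$. The bond then contributes at least $j(j-2)\ge j^2/2-2$. The exponent is thus at least $\frac12\mathcal E(f^*)-4d\,\#B$. After enlarging $C_\delta$ we obtain

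$$
\mathbb E\,e^{\Gamma_1}\le L^{2k},\qquad\Gamma_1=\tfrac14\mathcal E(f^*)-\delta n-C_\delta S/M^2.\tag{11}
$$

A second martingale controls $n$. Let $\tau_i$ be the holding time at the first visit to the $i$-th new site, with the last holding time of each walk allowed to run to its end. Given the past, $\tau_i$ is exponential with rate $2d$. Define $\alpha>0$ by $e^{-\alpha}=\mathbb E\,e^{-\min(\tau_1,1)}$. Optional stopping gives $\mathbb E\exp\sum_{i\le n}(\alpha-\min(\tau_i,1))\le1$. Since $S\ge\sum_{i\le n}\min(\tau_i,1)-k$,

$$
\mathbb E\,e^{\Gamma_2}\le e^k,\qquad\Gamma_2=\alpha n-S.\tag{12}
$$

The functions $f^*$ and $\max(\psi,M)$ differ by less than one, and only on $B$. Also $\mathcal E(\min(\psi,M))\le2dS$. Consequently

$$
\mathcal E(u(\psi))\le8\mathcal E(f^*)+16d\,\#B,\qquad\mathcal E(\psi)\le4\mathcal E(f^*)+8d\,\#B+4dS.
$$

The first of these inequalities gives

$$
68g\Gamma_1+\frac{ga}2\Gamma_2-2\Phi\ge g\Big[\mathcal E(f^*)+\Big(\frac{a\alpha}2-68\delta\Big)n+\Big(\frac a2-\frac{68C_\delta+32d}{M^2}\Big)S\Big].
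$$

Choose $\delta=a\alpha/272$. Then take $t_*$ so small that the coefficient of $S$ in the bracket is at least $a/4$ and that $68g+ga/2\le1$. By the second inequality, the right hand side is at least $2\kappa Q$ for a suitable $\kappa>0$. Hölder's inequality applied to eqs.(11) and (12) proves eq.(10). From here on $0<t\le t_*$.

We next determine the volume of the chain. Tile the lattice by cubes of side $b$. If a density $\ell$ vanishes on at least half of the sites of every cube, then

$$
|\ell|\le b^2\,\mathcal E(\psi).\tag{13}
$$

Indeed, by the Cauchy–Schwarz inequality the constant mode carries at most half of $\sum\psi^2$ in each cube, and the Neumann Laplacian of a cube has gap at least $4/b^2$. Taking $b=\lceil(2n)^{1/d}\rceil$ gives $L\le Cn^{2/d}\mathcal E(\psi)$ for every conformation. Moreover $\sum\ell_x^2\ge L^2/n$. With

$$
r=L^{1/(d+2)},\qquad\Omega=r^d+\sqrt v\,L,\qquad Q_v=Q+v\sum_x\ell_x^2,
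$$

these two inequalities imply $Q_v\ge c\,\Omega$. By eq.(9), $W-\varepsilon L\le(\Phi+\kappa Q)-\kappa Q_v$. Eq.(10) then yields $Z_L\le Le^{\varepsilon L-c\Omega}$.

For a matching lower bound let $\xi=\min(r,v^{-1/4})$. Divide $[0,L]$ into $I=\lceil L/\xi^2\rceil\le C\Omega$ equal intervals, and let $y_i=i\xi^{1-d}e_1$. Define a new law by conditioning the walk, one interval after another, to stay within $4\xi$ of $y_i$ during the $i$-th interval and to end it within $\xi$ of $y_i$. By the invariance principle each condition has probability at least $c_0(d)>0$, provided $v\le v_*(d)$ so that $\xi$ is large. The new law has density at most $c_0^{-I}$, and under it $n\le C(\xi^d+I)\le C\Omega$.

The overlap $\sum_x\ell^{(i)}_x\ell^{(j)}_x$ of the pieces $i$ and $j$ is at most $\xi^4$, and it vanishes for $|i-j|>8\xi^d$. For $j\ge i+2$ its mean is at most $C\xi^{4-d}$. To see this, condition on the first $j-2$ pieces. The next two have density at most $c_0^{-2}$ with respect to the free walk, whose transition probabilities after a time $\xi^2/2$ are at most $C\xi^{-d}$. The mean of $v\sum\ell_x^2$ is therefore at most $CvI\xi^4\le C\Omega$. Jensen's inequality and eq.(7) give $\log Z_L\ge\varepsilon L-C\Omega$.

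Dividing the upper estimate by this lower bound shows that $Q_v\le C_1\Omega$ with probability at least $1-e^{-\Omega}$, for a suitable $C_1$. On this event $n\le C_1\Omega$, while $n\ge vL^2/(C_1\Omega)$ and $n\ge c(L/\Omega)^{d/2}$. One of the two lower bounds is of order $\Omega$. Thus, **for $0<t\le t_*$ and uniformly in $0\le v\le v_*$,**

$$
c\,\Omega\le\varepsilon L-\log Z_L\le C\Omega,\qquad P_L\big(c\,\Omega\le n\le C\Omega\big)\ge1-e^{-\Omega}.\tag{14}
$$

Hopping dominates the excluded volume as long as $v\lesssim r^{-4}$. To find the linear size we assume

$$
0\le v\le r^{-4}/\log L,\tag{15}
$$

so that $\Omega\le2r^d$. The lower bound is a lattice uncertainty relation. If $\bar x$ is the center of mass, summation by parts gives

$$
L=-\sum_x\big(x_1-\bar x_1+\tfrac12\big)\big(\psi_{x+e_1}^2-\psi_x^2\big).
$$

By the Cauchy–Schwarz inequality, $L\le C(1+R_g^2)\,\mathcal E(\psi)$. Hence $R_g\ge cr$ on the event $Q_v\le C_1\Omega$.

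The upper bound is more delicate. Eq.(14) still allows thin filaments of length $r^d$, as well as several distant droplets. We exclude both by cutting away the outlying parts of the chain and returning their length to the remainder.

The cost of returning length is found first. Put $z(L')=e^{-\varepsilon L'}Z_{L'}$, at the same $v$. We claim that

$$
z(L')\le L^3\,z(L)\,\exp\big(C_2(L-L')_+/r^2\big),\qquad0\le L'\le L+1.\tag{16}
$$

For $L'\ge L$ this follows from eq.(3). For $L'\le L/2$ it follows from $z(L')\le L$ and $z(L)\ge e^{-CL/r^2}$.

In the remaining range, let $\ell$ belong to a chain of length $L'$. Insert a closed loop of duration $s\le r^2\log L$ and density $m$. With $V_x=\partial F/\partial\ell_x-2v\ell_x$, convexity and eq.(15) give

$$
W(\ell+m)\ge W(\ell)+\sum_xV_xm_x-\log L .
$$

Restrict $Z_{L'+s}$ to the event $X_{s'+s}=X_{s'}$ and average over $s'\in[0,L']$. The Markov property and the Feynman–Kac formula yield

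$$
Z_{L'+s}\ge\frac1L\,\mathbb E\Big[e^{W(\ell)}\frac1{L'}\sum_x\ell_x\,e^{s(\Delta+V)}(x,x)\Big].
$$

A positive operator $P$ satisfies $\langle\psi,P\psi\rangle\le n\sum_x\ell_xP(x,x)$. Together with Jensen's inequality for the spectral measure of $\psi$, this gives

$$
\frac1{L'}\sum_x\ell_x\,e^{s(\Delta+V)}(x,x)\ge\frac1n\exp\Big[\frac s{L'}\Big(\sum_xV_x\ell_x-\mathcal E(\psi)\Big)\Big].
$$

By convexity, $\sum_x\ell_x\,\partial F/\partial\ell_x\ge F(\ell)$. So by eq.(7) the exponent is at least $s(\varepsilon-CQ_v/L')$. Under $P_{L'}$ we have $Q_v\le Cr^d$ with probability at least $1/2$. Therefore $z(L'+s)\ge L^{-3}e^{-Cs/r^2}z(L')$. At most $1+(L-L')/(r^2\log L)$ such steps lead from $L'$ to $L$, which proves eq.(16).

We also need a standard bound on the span $\Lambda$ of a free walk of duration $s$. Doob's $L^2$ inequality, applied to $e^{\pm2X_i/r}$ for each coordinate $i$, gives

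$$
\mathbb E\,e^{2\Lambda/r}\le8d\,e^{32s/r^2}.\tag{17}
$$

Now fix $\gamma>0$ so small that $8\gamma^2C_1<1$ and $4\gamma^2(C_2+16)\le\kappa$. Tile the lattice by cubes of side $b=\lceil\gamma r\rceil\le2\gamma r$. Call a cube *heavy* if more than half of its sites are visited, and let $D(x)$ be the distance from $x$ to the union of the heavy cubes. Introduce

$$
w=\lceil Kr\log L\rceil,\qquad J=\Big\lceil\frac{\log L}{\log(1+\eta)}\Big\rceil+2,\qquad N_0=\lceil K'r(\log L)^{2d+1}\rceil .
$$

The constants $\eta\in(0,1)$, $K$ and, last of all, $K'$ are fixed below. Call a conformation *regular* if it has at most $L^2$ jumps, has $n\le2C_1r^d$, and has at least one heavy cube. It then has at most $4C_1/\gamma^d$ heavy cubes.

By eq.(13) and the choice of $\gamma$, the event $Q_v\le C_1\Omega$ forces a heavy cube to exist. The number of jumps of the free walk is Poisson with mean $2dL$, and $dP_L/d\mathbb P\le e^{CL}$. So a conformation is regular with probability at least $1-2e^{-r}$.

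Call a regular conformation *bad* if it visits a site with $D\ge3Jw+N_0$. This depends only on its sequence of sites. A regular conformation that is not bad is connected and is covered by a bounded number of cubes of side $Cr(\log L)^{2d+1}$. Its span is then at most $Cr(\log L)^{2d+1}$. It remains to show that bad conformations are rare.

Given a bad conformation, we look for a thinly occupied shell in which to cut, as is done to prove boundedness of optimal domains in shape optimization [15]. Let $N_j$ be the number of visited sites with $D\ge3jw$. Since $D$ changes by at most one per step, $N_J\ge N_0$. As $N_1\le L$, there is a $j$ with $1\le j<J$ and $N_j\le(1+\eta)N_{j+1}$. Write $N=N_{j+1}\ge N_0$. The shell $3jw\le D<3(j+1)w$ contains at most $\eta N$ visited sites. Choose an integer $\rho\in[3jw,3jw+w)$ such that at most $N/w$ visited sites have $D=\rho$.

Among the maximal runs of consecutive visits with $D>\rho$, remove those that reach $D\ge\rho+w$. Let $k\ge1$ be their number, $\ell_2$ their density, $s=|\ell_2|$ their total duration and $\Lambda_1,\dots,\Lambda_k$ their spans. What is retained consists of at most $k+1$ strands, with density $\ell_1$ supported in $\{D<\rho+w\}$. The set $Y$ of eq.(9) lies in the shell, and $\ell_2$ avoids the heavy cubes. Thus

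$$
\Lambda_i\ge w-1,\qquad n(\ell_2)\ge N,\qquad\#Y\le\eta N,\qquad s\le b^2\mathcal E(\sqrt{\ell_2}),\tag{18}
$$

where the last inequality is eq.(13).

The retained strands are now joined into a single chain. Group the heavy cubes into clusters, linking two cubes when their distance is at most $2(\rho+w)+2$. Each retained strand lies in the neighborhood $\{D<\rho+w\}$ of one cluster. These neighborhoods have diameter at most $CJw$ and mutual distances at least 3. Translate them, with their strands, into one cube of side $CJw$, keeping the distances at least 3. By additivity, $W(\ell_1)$ does not change.

The ends of the strands occupy at most $N/w+2\le3N/w$ sites. These sites lie on a lattice path with at most $CJw(N/w)^{1-1/d}$ steps. This is the elementary travelling salesman bound [16], obtained by traversing about $N/w$ equal subcubes row by row.

Regard the end sites as vertices, and the strands and the path segments between consecutive vertices as edges. The number of vertices of odd degree is even. Pair them in their order along the path, and double the segments between the members of each pair. The resulting graph is connected and has even degrees, so it has an Euler circuit.

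This circuit traverses each strand once, possibly backwards, and each segment at most twice. Start it at the beginning of a strand and stop after the last strand. At each junction add one step to a neighbor and back, so that no holding times merge. We have obtained one path containing all retained strands and

$$
m_0\le CJw(N/w)^{1-1/d}+k\le L^3
$$

additional visits. Give these visits holding times in $(0,L^{-4})$ and shift the new chain to start at the origin. Call its density $\ell'$ and its length $L'$. Then $L-s\le L'\le L-s+1/L$, and $W(\ell_1)\le W(\ell')+C$ by eq.(3). All choices are made by a fixed rule from the sequence of sites.

To compare weights, recall that a path is a sequence of sites with holding times $\tau_i$. The law of a walk of duration $L$ is counting measure on the sequences times

$$
\delta\Big(L-\sum_i\tau_i\Big)\prod_ie^{-2d\tau_i}\,d\tau_i .
$$

The product is unchanged by permuting the holding times. Each additional visit has weight $\int_0^{L^{-4}}e^{-2d\tau}d\tau\ge L^{-5}$, so inserting them costs a factor of at most $L^{5m_0}$.

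Fix $\eta$ so that the last term of eq.(9) is at most $\kappa N/4$. Once $K$ is chosen, take $K'$ so large that $5(m_0-k)\log L\le\kappa N/4$ for all $N\ge N_0$. This is possible because the condition only requires $N\ge Cw(J\log L)^d$. Using eqs.(9) and (18), the choice of $\gamma$, and $\sum\ell_x^2\ge\sum\ell_{1,x}^2$, we find for all holding times

$$
\begin{aligned}
W(\ell)-\varepsilon L+5m_0\log L\le{}&\Big[W(\ell')-\varepsilon L'-\frac{C_2(L-L')_+}{r^2}\Big]\\
&+\Big[\Phi(\ell_2)+\kappa Q(\ell_2)+\sum_{i=1}^k\frac{\Lambda_i}r-\frac{16s}{r^2}\Big]\\
&-\frac{\kappa N_0}2-\frac{k(w-1)}r+5k\log L+C.
\end{aligned}\tag{19}
$$

The original conformation can be recovered from the new chain and the shapes of the $k$ removed pieces, given the following data:

- the original starting site of every piece, retained or removed;
- the indices in the new chain of the first and last visit of each retained strand, listed in the original order;
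- whether the original chain begins or ends with a removed piece.

All coordinates and indices are at most $L^3$ in absolute value. The number of possible data is therefore at most $L^{Ck}$, with $C$ depending only on $d$.

Fix $k$ and the data, and integrate the exponential of eq.(19). For a given new chain, the delta function fixes the total duration $s$ of the removed pieces. Their individual durations range over a set of volume at most $L^{k-1}$. For fixed durations, the exponential of the second bracket has mean at most $L^k(8d)^{k/2}$, by the Cauchy–Schwarz inequality and eqs.(10) and (17). This bound does not depend on $s$.

The new chain may then be integrated freely over all lengths $L'\le L+1$. By eq.(16), the first bracket contributes at most $(L+1)L^3z(L)$. After division by $z(L)$ we arrive at

$$
P_L(\text{bad})\le e^{-\kappa N_0/2}\sum_{k\ge1}L^{C_3k}e^{-k(w-1)/r},
$$

where $C_3$ depends only on $d$. With $K=C_3+1$ the sum is less than one, and $P_L(\text{bad})\le e^{-r}$.

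This completes the proof of the main result. **For every $d\ge1$, all $U$ and $\mu$, every fixed $0<t\le t_*(d)$, and $0\le v\le L^{-4/(d+2)}/\log L$,**

$$
P_L\Big(R_g\ge cL^{1/(d+2)}\ \text{ and }\ R_{\max}\le CL^{1/(d+2)}(\log L)^{2d+1}\Big)\ge1-3e^{-L^{1/(d+2)}}.\tag{20}
$$

The span is at most the number of jumps, whose tail beyond $L^2$ is negligible as noted above. Hence $\langle R_g^2\rangle$ and $\langle R_{\max}^2\rangle$ both equal $L^{2\nu+o(1)}$, and $\langle R^2\rangle\le L^{2\nu+o(1)}$, with

$$
\nu=\frac1{d+2}.\tag{21}
$$

In $d=3$ this is $1/5$, in place of the value $4/5$ proposed in [4]. The range of $v$ is optimal up to the logarithm, since eq.(14) forces $R_{\max}\ge c(\sqrt v\,L)^{1/d}\gg r$ when $v\gg L^{-4/(d+2)}$. Some restriction on $t$ is also needed for eq.(14). For $v=0$, a chain that stays at the origin shows by eq.(7) that $\log Z_L\ge(g\sqrt{2d}-2d)L-C$. As $a<\sqrt{2d}$, this exceeds $\varepsilon L$ by an extensive amount when $t$ is large.

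In summary, the stretching law of [4] fails both for the original normalization and for a small fixed hopping amplitude. In the first case the electrons leave the size exponent unchanged. In the second they lower the energy by an amount $\varepsilon$ per monomer in dense regions, at a cost proportional to the occupied volume. Where this effect dominates the excluded volume, it collapses the chain to the scale $L^{1/(d+2)}$. For fixed small $v>0$ we have determined the volume, which is of order $\sqrt v\,L$, but not the linear size. A globule with $\nu=1/d$ is expected there when $v$ is small enough, but this is not proved. The strong coupling regime and a matching lower bound on the end-to-end distance also remain open.
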